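# Worst-case stability and performance of NMPC: Exact bounds for detectable stage costs and general terminal costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly what cost controllability and cost detectability imply for nonlinear model predictive control (NMPC). For arbitrary constants in these conditions, a recursion yields a test on the prediction horizon that is necessary and sufficient for the stability of all systems satisfying them. It also yields the best possible suboptimality index. Both results are obtained with and without a general terminal cost. The bounds are never worse than the linear program (LP) of Köhler, Zeilinger and Grüne, and the required horizon can be shorter by an arbitrarily large factor. We also prove their conjecture on the analytical solution of that LP, in the form of a necessary and sufficient condition.

## I. Introduction

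*Motivation.* NMPC is often implemented without a control Lyapunov function as terminal cost, and with a stage cost that penalizes only inputs and outputs. Stability then rests on a sufficiently long prediction horizon [2], [3]. The known horizon bounds depend only on a few controllability and detectability constants. When such a bound fails, one would like to know whether the analysis is too coarse or whether the constants really allow instability. This paper answers that question.

*Related work.* For positive definite stage costs, horizon bounds were derived in [4], [5] and sharpened by an LP in [6], [7], [8]. If the controllability bound is submultiplicative and the LP index is negative, then some admissible system is not stabilized [6, Thm. 5.3]. Detectable stage costs were treated in [3] by adding a storage function to the value function.

The closest work is by Köhler, Zeilinger and Grüne [1], who extended the LP to detectable stage costs and general terminal costs. To our knowledge, their bounds are the best available in this setting; see the survey [9]. More recent work covers discounting and model mismatch [10]. The LP in [1] describes a single predicted trajectory, and no converse result is given there.

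We use two ideas from the literature. Stability can be inferred by comparing consecutive value functions [11], [12], [5], also under detectability [13]. Extremal solutions of an LP can be turned into counterexamples [6].

*Contribution.* Under the assumptions of [1], with no restriction on the constants, we obtain:

- the exact set of stabilizing horizons, the exact decay rate and the exact suboptimality index (Theorem 2), with closed formulas in two cases (Theorems 3 and 4);
- a necessary and sufficient condition for the identity conjectured in [1, Sec. III-C] (Theorem 5);
- the exact stabilizing horizons and suboptimality index with a general terminal cost (Theorems 6 and 7).

The main new step is to propagate bounds on $V_m-V_j$ for all pairs of horizons, and to show that nothing more can be deduced. Exactness refers to the class of all systems with the given constants. An individual system may behave better.

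*Outline.* Section II states the problem. Sections III and IV treat MPC without and with a terminal cost. Section V gives examples, and Section VI concludes. All proofs are in the appendix.

*Notation.* $\mathbb I_{[i,j]}$ is the set of integers in $[i,j]$, and $\|x\|_{\mathcal A}$ is the distance from $x$ to a set $\mathcal A$. Empty products equal $1$.

## II. Problem formulation

Consider the system
$$x(k+1)=f(x(k),u(k)),\qquad x(k)\in X=\mathbb R^n,\quad u(k)\in\mathbb U, \tag{1}$$
with a stage cost $\ell\ge0$. For $k\in\mathbb I_{\ge1}\cup\{\infty\}$, let $V_k(x)$ be the infimum of the sum of the first $k$ stage costs from $x$, and let $V_0=0$. An *MPC law* with horizon $N$ is any map $\mu:X\to\mathbb U$ with
$$V_N(x)=\ell(x,\mu(x))+V_{N-1}(f(x,\mu(x))). \tag{2}$$
The first input of an optimal sequence satisfies (2), and we assume that such a map exists. The closed-loop state is $x_\mu(k)$, and the sum of all closed-loop stage costs is $\mathcal J^\mu_\infty(x_0)$.

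## III. Exact analysis with a positive semi-definite stage cost

We first recall the assumptions and results of [1] (Sec. III-A). We then give the exact analysis (Sec. III-B) and closed formulas (Sec. III-C).

### A. Cost controllability and detectability

**Assumption 1** (State measure). There are a set $\mathcal A$, a function $\sigma$ and $\alpha_1,\alpha_2\in\mathcal K_\infty$ with $\alpha_1(\|x\|_{\mathcal A})\le\sigma(x)\le\alpha_2(\|x\|_{\mathcal A})$ on $X$.

**Assumption 2** (Cost controllability). $V_k\le\gamma_k\sigma$ on $X$ for all $k\in\mathbb I_{\ge1}$.

**Assumption 3** (Cost detectability). There are a function $W$ and constants $\epsilon>0$, $0\le a\le b$, such that on $X\times\mathbb U$
$$a\sigma(x)\le W(x)\le b\sigma(x),\qquad W(f(x,u))\le W(x)-\epsilon\sigma(x)+\ell(x,u). \tag{3}$$

In [1], the constants $\epsilon,a,b$ are called $\epsilon_{\rm o},\underline\gamma_{\rm o},\overline\gamma_{\rm o}$. Let $\mathcal C$ be the class of all systems, of any dimension, that satisfy Assumptions 1–3 with given constants.

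Replacing $\gamma_k$ by $\inf_{i\ge k}\gamma_i$ does not change $\mathcal C$, because $V_k$ is non-decreasing in $k$. If $\gamma_1=0$, then $V_k\equiv0$ for all finite $k$. If $\gamma_1+b<\epsilon$, then $\sigma\equiv0$. We therefore assume $0<\gamma_1\le\gamma_2\le\cdots$ and $\gamma_1+b\ge\epsilon$.

A horizon $N$ is called *stabilizing* if $\mathcal A$ is asymptotically stable for every system in the class and every MPC law. For such $N$, we seek the largest $\alpha$ for which
$$\alpha\,\big(\mathcal J^\mu_\infty(x_0)+W(x_0)\big)\le V_\infty(x_0)+W(x_0) \tag{4}$$
always holds.

**Theorem 1** ([1, Thms. 2 and 3]). *Define $\alpha_N$ by the following LP in $\tilde V$ and $\tilde\ell_k,\tilde\sigma_k,\tilde W_k\ge0$:*
$$
\begin{aligned}
\epsilon(1-\alpha_N)=\max\ &\tilde V-\textstyle\sum_{k=1}^{N-1}\tilde\ell_k\\
\text{s.t. }&\tilde\sigma_0=1,\quad a\tilde\sigma_k\le\tilde W_k\le b\tilde\sigma_k,&&k\in\mathbb I_{[0,N]},\\
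&\tilde W_{k+1}\le\tilde W_k-\epsilon\tilde\sigma_k+\tilde\ell_k,&&k\in\mathbb I_{[0,N-1]},\\
&\textstyle\sum_{j=k}^{N-1}\tilde\ell_j\le\gamma_{N-k}\tilde\sigma_k,&&k\in\mathbb I_{[0,N-1]},\\
&\tilde V\le\textstyle\sum_{j=1}^{k-1}\tilde\ell_j+\gamma_{N-k+1}\tilde\sigma_k,&&k\in\mathbb I_{[1,N]}.
\end{aligned}\tag{5}
$$
*If $\alpha_N>0$, then $N$ is stabilizing and (4) holds with $\alpha=\alpha_N$. If $a=b=1$ and $\eta:=1-\epsilon\in(0,1)$, then*
$$\alpha_N\ge\hat\alpha_N:=\frac{1-\hat\Delta_N/\epsilon}{1-\hat\Delta_N/(\gamma_N+1)},\qquad\hat\Delta_m:=\gamma_1\prod_{i=2}^m\frac{\gamma_i+\eta}{\gamma_{i-1}+1}. \tag{6}$$

Formula (6) is a rearrangement of the one in [1]. There, $\alpha_N=\hat\alpha_N$ is proved for constant $\gamma_k$ and conjectured under mild, unspecified conditions.

### B. Recursive analysis

We compute numbers $\theta_{j,m}\in[0,1]$, $j\in\mathbb I_{[0,m]}$, such that $V_m-V_j\le\theta_{j,m}(V_m+W)$. Set $\theta_{0,0}=0$. For $m\ge1$, let $D_m$ be the polygon of all $(s,t)\in\mathbb R^2_{\ge0}$ with
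$$\epsilon s\le1,\qquad as\le1-t\le bs,\qquad t\le\gamma_js+\theta_{j-1,m-1}(1-\epsilon s)\quad\forall j\in\mathbb I_{[1,m]}. \tag{7}$$
Here $s$ and $t$ stand for $\sigma$ and $V_m$, divided by $V_m+W$. Define
$$\theta_{0,m}=\max_{D_m}t,\qquad\theta_{j,m}=\max_{D_m}\min\{t,\ \theta_{j-1,m-1}(1-\epsilon s)\},\quad j\in\mathbb I_{[1,m]}. \tag{8}$$
In particular, $\theta_{m,m}=0$. Finally, set
$$g_m=\min_{j\in\mathbb I_{[1,m]}:\ \theta_{j-1,m-1}<1}\Big[\gamma_j+\frac{\theta_{j-1,m-1}}{1-\theta_{j-1,m-1}}(\gamma_j+b-\epsilon)\Big], \tag{9}$$
$$\Delta_1=g_1,\qquad\Delta_m=\min\{g_m,\ \theta_{m-2,m-1}(g_m+b-\epsilon)\},\quad m\ge2. \tag{10}$$
Computing $g_N$ and $\Delta_N$ takes $O(N^2)$ LPs with three variables and $O(N)$ constraints each.

**Theorem 2.** *Let $N\ge1$, $g=g_N$ and $\Delta=\Delta_N$. Then $N$ is stabilizing for $\mathcal C$ if and only if $\Delta<\epsilon$. More precisely:*

*(a) Let $\Delta<\epsilon$. For every system in $\mathcal C$ and every MPC law, $Z:=V_N+W-\Delta\sigma$ satisfies*
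$$(\epsilon-\Delta)\sigma\le Z\le(g+b-\Delta)\sigma,\qquad Z(f(x,\mu(x)))\le\lambda Z(x),\qquad\lambda:=\frac{g+b-\epsilon}{g+b-\Delta}<1, \tag{11}$$
*and (4) holds with*
$$\alpha=\alpha_N^*:=\frac{1-\Delta/\epsilon}{1-\Delta/(g+b)}. \tag{12}$$
*For some system in $\mathcal C$, some MPC law and some $x_0$ with $\sigma(x_0)>0$, equality holds in (4) and $\sigma(x_\mu(k))=\lambda^k\sigma(x_0)$.*

*(b) Let $\Delta\ge\epsilon$. For some system in $\mathcal C$ and some MPC law, the closed loop has equilibria outside $\mathcal A=\{0\}$ arbitrarily close to $0$. If $\Delta>\epsilon$, this holds for every MPC law of that system.*

The proof is given in Appendix B. It shows that $g_m$ and $\Delta_m$ are the smallest constants with $V_m\le g_m\sigma$ and $V_m-V_{m-1}\le\Delta_m\sigma$ throughout $\mathcal C$. The extremal systems have continuous $f$ and $\ell$ and a finite input set, so these properties cannot be used to improve the result.

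By Theorem 2, $\alpha_N>0$ implies $\Delta_N<\epsilon$ and $\alpha_N\le\alpha_N^*$. The LP (5) can lose for two reasons. It ignores that bounds for short horizons restrict the value functions for longer ones. It also requires $V_N+W$, rather than $Z$, to decrease. Section V shows that either loss can be arbitrarily large.

### C. Analytical solution

We begin with constant $\gamma_k$ and arbitrary $a\le b$, for which [1] gives no analytical solution of (5) in general.

**Theorem 3.** *Let $\gamma_k=\gamma$ for all $k$, with $\gamma+b>\epsilon$. Put*
$$\rho=1-\frac{\epsilon}{\gamma+b},\qquad a'=\max\{a,\epsilon-\gamma\},\qquad K=\Big\lfloor\frac{b-a'}\epsilon\Big\rfloor,\qquad c=\frac{\gamma+b}{\gamma+a'+K\epsilon}.$$
*Then $g_N=\gamma$ and $\Delta_N=\gamma\min\{1,c\rho^{N-K-1}\}$. If $\gamma<\epsilon$, every $N\ge1$ is stabilizing. If $\gamma\ge\epsilon$, then $N$ is stabilizing if and only if*
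$$N>1+K+\frac{\log(c\gamma/\epsilon)}{\log(1/\rho)}. \tag{13}$$

The next result covers arbitrary $\gamma_k$ when $W$ is proportional to $\sigma$. This includes $W=\sigma$ and positive definite stage costs ($W=0$).

**Theorem 4.** *Let $a=b$. Then, for $0\le j<m$ and $N\ge1$,*
$$\theta_{j,m}=\frac{g_{m-j}}{g_{m-j}+b}\prod_{i=m-j+1}^m\frac{g_i+b-\epsilon}{g_i+b},\qquad\Delta_N=g_1\prod_{i=2}^N\frac{g_i+b-\epsilon}{g_{i-1}+b}. \tag{14}$$

Thus (9) and (14) form an explicit recursion. For $b=1$, the exact index is (6) evaluated at the constants $g_k\le\gamma_k$. For $b=0$ and $\epsilon=1$, it is the formula of [7] evaluated at $g_k$.

We now settle the conjecture of [1]. Monotonicity of $\gamma_k$ is not assumed here.

**Theorem 5.** *Let $a=b=1$, $\epsilon\in(0,1)$ and $\gamma_k>0$. Then $\alpha_N=\hat\alpha_N$ if and only if*
$$\eta\gamma_{m-1}\le\gamma_m\le\gamma_{m-1}+\hat\Delta_m\qquad\forall m\in\mathbb I_{[2,N]}. \tag{15}$$
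*Suppose that, for some system satisfying Assumption 3, the $\gamma_k$ are the smallest constants in Assumption 2, or the smallest constants for which $\gamma_k\sigma$ bounds the $k$-step cost of a fixed feedback. Then (15) holds for all $N$, and $g_k=\gamma_k$. In this case, $N$ is stabilizing for $\mathcal C$ if and only if $\hat\alpha_N>0$, and then $\alpha_N^*=\alpha_N=\hat\alpha_N$.*

Theorems 3–5 are proved in Appendix B. The constants in the linear example of [1] are computed from the feedback $u=0$, which explains the identity observed there.

## IV. Analysis with a general terminal cost

### A. Setup

Let $V_{k,\rm f}$ be the $k$-step value function with a terminal cost $V_{0,\rm f}=V_{\rm f}$. MPC laws are defined by (2) with these functions. The benchmark in (4) remains $V_\infty$, which contains no terminal cost.

**Assumption 4** (Cost controllability). $V_{k,\rm f}\le\gamma_{k,\rm f}\sigma$ on $X$ for all $k\in\mathbb I_{\ge1}$.

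**Assumption 5** (Terminal cost). There are $\underline c,\overline c,\epsilon_{\rm f}>0$ with $\underline c\sigma\le V_{\rm f}\le\overline c\sigma$ and $V_{1,\rm f}\le(1+\epsilon_{\rm f})V_{\rm f}$ on $X$.

Let $\mathcal C_{\rm f}$ be the class defined by Assumptions 1 and 3–5. We assume that it contains a system with $\sigma\not\equiv0$. The $\gamma_{k,\rm f}$ need not be monotone.

### B. Recursive analysis

The numbers $\theta_{j,m}$ are now replaced by functions $\Theta_{j,m}$ on $\mathbb R^2_{\ge0}$, $j\in\mathbb I_{[0,m+1]}$. The index $j=m+1$ represents all horizons beyond $m$, including $\infty$. Accordingly, put $\gamma_{j|m}=\gamma_{j,\rm f}$ for $j\le m$, and $\gamma_{m+1|m}=\inf_{k>m}\gamma_{k,\rm f}$.

The variables $(s,w,p,t)$ stand for $(\sigma,W,V_{\rm f},V_{m,\rm f})$. Let $\mathcal L$ be the set of $(s,w,p)$ with
$$s\ge0,\quad as\le w\le bs,\quad\underline cs\le p\le\overline cs,\quad\epsilon s-w\le\min\{\gamma_{1|0}s,(1+\epsilon_{\rm f})p\}. \tag{16}$$
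Set $S_0=\{(s,w,p,p):(s,w,p)\in\mathcal L\}$. For $m\ge1$, let $S_m$ consist of all $(s,w,p,t)$ with $(s,w,p)\in\mathcal L$, $t\ge0$, $y^+:=t+w-\epsilon s\ge0$, and
$$
\begin{aligned}
t&\le\gamma_{j|m}s+\Theta_{j-1,m-1}(t,y^+)\qquad\forall j\in\mathbb I_{[1,m+1]},\\
t&\le(1+\epsilon_{\rm f})p+\Theta_{0,m-1}(t,y^+).
\end{aligned}\tag{17}
$$
Write $S_m(t,y)=\{(s,w,p,t')\in S_m:\ t'\le t,\ t'+w\le y\}$, and define
$$
\begin{aligned}
\Theta_{0,m}(t,y)&=\max_{S_m(t,y)}\ (t'-p),&&m\ge0,\\
\Theta_{1,0}(t,y)&=\max_{S_0(t,y)}\ (t'-\max\{0,\epsilon s-w\}),\\
\Theta_{j,m}(t,y)&=\max_{S_m(t,y)}\ \Theta_{j-1,m-1}(t',t'+w-\epsilon s),&&m\ge1,\ j\in\mathbb I_{[1,m+1]}.
\end{aligned}\tag{18}
$$
Finally, let $g=\max\{t:(1,w,p,t)\in S_N\}$ and
$$\Delta=\begin{cases}\Theta_{N-2,N-1}(g,g+b-\epsilon),&N\ge2,\\[2pt]\max\big\{0,\min\{g-\underline c,\ \frac{\epsilon_{\rm f}}{1+\epsilon_{\rm f}}g\}\big\},&N=1.\end{cases} \tag{19}$$

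**Theorem 6.** *The horizon $N$ is stabilizing for $\mathcal C_{\rm f}$ if and only if $\Delta<\epsilon$. In that case, (11) holds for $Z=V_{N,\rm f}+W-\Delta\sigma$, and the largest constant in (4) is*
$$\alpha^*_{N,\rm f}=\Big(1-\frac\Delta\epsilon\Big)\min_{(1,w,p,t)\in S_N}\frac{t+w-\Theta_{N,N-1}(t,t+w-\epsilon)}{t+w-\Delta}. \tag{20}$$
*This constant is attained by a system in $\mathcal C_{\rm f}$. If $\Delta\ge\epsilon$, then the conclusion of Theorem 2(b) holds for $\mathcal C_{\rm f}$.*

The proof is given in Appendix C. Each $\Theta_{j,m}$ is piecewise linear, so (16)–(20) is a finite polyhedral computation. We do not claim a polynomial bound on the number of pieces in general. If $b\le\epsilon$, only arguments with $t\ge y$ occur. There $\Theta_{j,m}(t,y)=\Theta_{j,m}(1,1)\,y$, so the recursion is again scalar.

### C. Analytical solution

**Theorem 7.** *Let $a=b$, $\gamma_{k,\rm f}=\gamma$ for all $k$, $\gamma+b>\epsilon$ and $\underline c\le\gamma/(1+\epsilon_{\rm f})\le\overline c$. Put*
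$$\rho=1-\frac\epsilon{\gamma+b},\qquad\tau=\frac\gamma{\gamma+b},\qquad\vartheta=\frac{\max\{0,\ \overline c-\max\{0,\epsilon-b\}\}}{\overline c+b}.$$
*Then $g=\gamma$ and $\Delta=\frac{\epsilon_{\rm f}}{1+\epsilon_{\rm f}}\gamma\rho^{N-1}$. If $\Delta<\epsilon$, then*
$$\alpha^*_{N,\rm f}=\frac{1-\Delta/\epsilon}{1-\Delta/(\gamma+b)}\,\Big(1-\rho^{N-1}\min\{\tau,\rho\vartheta\}\Big). \tag{21}$$

The proof is given in Appendix C. In the two cases solved in [1, Thms. 7 and 8], the first factor in (21) is the index found there. The performance bound of [1, Thm. 5] multiplies it by $(1+\overline c\rho^N/\epsilon)^{-1}$. The second factor in (21) is always strictly larger, because $\vartheta\le\overline c/(\overline c+\epsilon)$. It also stays above $1-\rho^N$ as $\overline c\to\infty$.

## V. Examples

*Bounds for short horizons control longer ones.* Let $a=b=0$, $\epsilon=1$, $\gamma_k=4$ for $k\le5$, and $\gamma_k=M\ge7$ for $k\ge6$. By (9) and (14), $g_m=4$ for $m\le5$, and
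$$g_m=1+\frac{3}{1-\prod_{i=m-4}^{m-1}(1-1/g_i)},\qquad m\in\mathbb I_{[6,9]}.$$
We have $\Delta_N\ge81/64$ for $N\le5$, and the next values are as follows.

| $N$ | 6 | 7 | 8 | 9 |
|---|---|---|---|---|
| $g_N$ | 5.389 | 5.570 | 5.807 | 6.127 |
| $\Delta_N$ | 1.389 | 1.178 | 1.016 | 0.897 |

Hence the shortest stabilizing horizon is $9$, for every $M$. In contrast, the LP (5) certifies no horizon $N\le M-2$. For $N\le5$, this follows from Theorem 2(b). For $6\le N\le M-2$, take $\tilde W=0$, $\tilde\sigma_k=\tilde\ell_k=2$ for $k\in\{N-5,N-4\}$, all other $\tilde\sigma_k$ and $\tilde\ell_k$ equal to $1$, and $\tilde V=1+\sum_{k=1}^{N-1}\tilde\ell_k$. This point is feasible with objective value $1$, so $\alpha_N\le0$.

*A storage function that is not proportional to $\sigma$.* Let $\epsilon=1$, $\gamma_k=1/2$, $a=0$ and $b\ge1$. By Theorem 3, every $N\ge1$ is stabilizing, with $\alpha_N^*\ge1/2$. The LP gives $\alpha_N\le0$ for all $N\le(b+1)/2$. A feasible point showing this is $\tilde\ell=0$, $\tilde V=1$, $\tilde W_0=b$, and $\tilde\sigma_k=2$, $\tilde W_k=b+1-2k$ for $k\ge1$.

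*Terminal cost.* Let $a=b=\underline c=1$, $\epsilon=0.1$, $\gamma=\overline c=9$, $\epsilon_{\rm f}=0.01$ and $N=10$. The results of [1] bound the ratio $(\mathcal J^\mu_\infty+W)/(V_\infty+W)$ by about $439$. By Theorem 7, the exact worst case is about $28.7$.

## VI. Conclusion

We have determined the stabilizing horizons and the worst-case performance of NMPC under cost controllability and detectability, for all constants, with and without a terminal cost. Any further improvement requires additional information about the system. Like [1], we have used global assumptions. Exact regions of attraction under local controllability and state constraints are not addressed.

## Appendix

Appendix A introduces the systems used for the converse statements. Appendices B and C prove the results of Sections III and IV. Appendix D contains three auxiliary lemmas.

Throughout, we drop the index f on value functions and on $\gamma_k$, and we write $Y_k=V_k+W$. Since $W\ge0$, (3) gives $\ell(x,u)\ge\epsilon\sigma(x)-W(x)$. Therefore
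$$V_k\ge\max\{0,\epsilon\sigma-W\},\qquad k\in\mathbb I_{\ge1}\cup\{\infty\}. \tag{22}$$

### A. Graph systems

Consider a finite graph. Each node $i$ has labels $s_i>0$ and $w_i,p_i\ge0$, and at least one outgoing edge. Each edge $e$ has a cost $\ell_e\ge0$, a gain $r_e\ge0$ and a target $i_e$. An edge with gain $0$ is an *exit*. Define
$$V_0(i)=p_i,\qquad Q_k(e)=\ell_e+r_eV_{k-1}(i_e),\qquad V_k(i)=\min_{e\text{ leaving }i}Q_k(e).$$
The graph is *admissible* if the following hold at every node $i$:

- $as_i\le w_i\le bs_i$, and $r_ew_{i_e}\le w_i-\epsilon s_i+\ell_e$ for every edge $e$ leaving $i$;
- $V_k(i)\le\gamma_ks_i$ for all $k\ge1$;
- in Section III, $p_i=0$; in Section IV, $\underline cs_i\le p_i\le\overline cs_i$ and $V_1(i)\le(1+\epsilon_{\rm f})p_i$.

An admissible graph with $n$ nodes defines a system on $\mathbb R^n$. The input $u$ selects one edge $u_i$ at each node. With the unit vectors $\mathbf e_i$, set
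$$f(x,u)=\sum_ir_{u_i}|x_i|\,\mathbf e_{i_{u_i}},\qquad\ell(x,u)=\sum_i\ell_{u_i}|x_i|,\qquad(\sigma,W,V_{\rm f})(x)=\sum_i(s_i,w_i,p_i)|x_i|.$$
The minimization separates over the nodes, so $V_k(x)=\sum_iV_k(i)|x_i|$ by induction. Hence the system belongs to $\mathcal C$ or $\mathcal C_{\rm f}$, with $\mathcal A=\{0\}$. Selecting at each node an edge that minimizes $Q_N$ gives an MPC law. Also, $V_\infty(i):=V_\infty(\mathbf e_i)\le\ell_e+r_eV_\infty(i_e)$ for every edge $e$ leaving $i$.

A *root* is a node that is not the target of any edge with positive gain. Two operations at a root preserve admissibility:

- We may multiply its labels, and the costs and gains of its edges, by a positive number.
- We may add an edge with non-negative cost that satisfies the dissipation inequality. This leaves $Q_k$ unchanged on the old edges and increases no value.

### B. Proofs – Section III

#### 1) Proof of Theorem 2

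By (9) and $\gamma_j+b\ge\epsilon$, the number $g_m$ lies in $[\gamma_1,\gamma_m]$ and is the largest $t$ with
$$t\le\gamma_j+\theta_{j-1,m-1}(t+b-\epsilon)\qquad\forall j\in\mathbb I_{[1,m]}. \tag{23}$$
Hence $q_m:=(1,g_m)/(g_m+b)$ lies in $D_m$. Denote its second coordinate by $\tau_m$.

Let $(s,t)\in D_m$. The case $j=m$ of (7) gives $t\le\gamma_ms$, so $s>0$. Since $1\le t+bs$, the ratio $t/s$ satisfies (23). Thus
$$t\le g_ms,\qquad s\ge1/(g_m+b)\qquad\text{on }D_m. \tag{24}$$

**Part I: Upper bounds.** We show by induction on $m$ that $V_m-V_j\le\theta_{j,m}Y_m$ for $j\in\mathbb I_{[0,m]}$. This is trivial for $m=0$.

Given the claim for $m-1$, Lemma 1 with $\Theta(t,y)=\theta_{j-1,m-1}y$ yields
$$V_m-V_j\le\theta_{j-1,m-1}(Y_m-\epsilon\sigma),\qquad j\in\mathbb I_{[1,m]}. \tag{25}$$
If $Y_m(x)=0$, then $V_m(x)=0$ and there is nothing to prove. Otherwise, (3), (22), (25) and $V_j\le\gamma_j\sigma$ show that $(\sigma(x),V_m(x))/Y_m(x)\in D_m$. The claim now follows from (8), (25) and $V_j\ge0$.

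Combining this with (24), (25) and (10) gives
$$V_m\le g_m\sigma,\qquad V_m-V_{m-1}\le\Delta_m\sigma. \tag{26}$$

Let $\Delta<\epsilon$. Lemma 2 gives (11) and $(1-\Delta/\epsilon)(\mathcal J^\mu_\infty+W)\le Y_N-\Delta\sigma$. Since $\sigma\ge Y_N/(g+b)$ and $Y_N\le Y_\infty$, inequality (4) holds with the constant (12).

**Part II: Choice of maximizers.** Each program in (8) has a maximizer with
$$t=\max\{\theta_{j,m},\tau_m\}. \tag{27}$$
To see this, take any maximizer $(s,t)$. It satisfies $t\ge\theta_{j,m}$. By (24), moving towards $q_m$ inside the convex set $D_m$ does not increase $s$. If $\theta_{j,m}\le\tau_m$, then $q_m$ is a maximizer. Otherwise, the point of this segment with second coordinate $\theta_{j,m}$ is a maximizer.

**Part III: Construction.** We prove the following claim by induction on $m\ge1$.

*For each $(s,t)\in D_m$ with $t\ge\tau_m$, there is an admissible graph with a root $i$, labelled $(s,1-t,0)$, such that $i$ has an exit, all edges of $i$ satisfy $Q_m=t$, and*
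$$V_j(i)\le\max\{0,\ t-\theta_{j-1,m-1}(1-\epsilon s)\},\qquad j\in\mathbb I_{[1,m]}. \tag{28}$$

Give $i$ an exit of cost $t$. It satisfies the dissipation inequality because $\epsilon s\le1$. It gives (28) for $j=m$, and $V_k(i)\le t\le\gamma_ks$ for all $k\ge m$. This settles $m=1$.

Let $m\ge2$. The claim for $q_{m-1}$ provides a state with $V_{m-1}=g_{m-1}\sigma>0$. Since $V_{m-1}\le V_m$, (26) gives $g_{m-1}\le g_m$, and hence $\tau_{m-1}\le\tau_m$.

Fix $j\in\mathbb I_{[1,m-1]}$ and write $\theta=\theta_{j-1,m-1}$. Let $(s',t')\in D_{m-1}$ be a maximizer for $\theta$ that satisfies (27). Let $i'$ be the root of a separate graph provided by the claim for $(s',t')$. Then
$$V_{m-1}(i')=t'>0,\qquad V_{j-1}(i')\le t'-\theta.$$
For $j=1$, the inequality holds because $V_0=0$ and $\theta\le t'$. For $j\ge2$, it follows from (28) and (8).

Add an edge $e$ from $i$ to $i'$ with
$$r_e=\min\{1-\epsilon s,\ t/t'\},\qquad\ell_e=t-r_et'\ge0.$$
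The dissipation inequality $r_e(1-t')\le1-t-\epsilon s+\ell_e$ is equivalent to $r_e\le1-\epsilon s$, so it holds. Moreover, $Q_m(e)=t$ and $Q_j(e)\le t-r_e\theta$.

If $r_e=1-\epsilon s$, this proves (28). Otherwise $t/t'<1$, so $t'>t\ge\tau_m\ge\tau_{m-1}$. Then (27) forces $t'=\theta$, hence $Q_j(e)=0$, and (28) holds again.

Add such an edge for every $j\in\mathbb I_{[1,m-1]}$. By (7) and (28), $V_j(i)\le\gamma_js$, so the graph is admissible.

**Part IV: Closed loop.** Apply Part III to $q_N$ and rescale the root by $g+b$. The root now has $s=1$ and $w=b$, and all its edges satisfy $Q_N=g$. By (28) and (10), $V_{N-1}\le g-\Delta$ at the root. For $N=1$, this reads $V_0=0$.

Add the loop from Lemma 3. If $\Delta\ge\epsilon$, every positive multiple of the root's unit vector is a closed-loop equilibrium. This proves (b).

If $\Delta<\epsilon$, the closed loop from the root satisfies $\sigma(x_\mu(k))=\lambda^k$ and $\mathcal J^\mu_\infty+W=(g+b)/\alpha_N^*$. The exit gives $V_\infty+W\le g+b$. Together with Part I, this yields equality in (4). ∎

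#### 2) Proof of Theorem 3

The constraint for $j=m$ in (7) reads $t\le\gamma s$ and implies those for $j<m$. Also, $g_m=\gamma$.

Put $u_1=\gamma+a'=\max\{\gamma+a,\epsilon\}\le\gamma+b$. Every point of $D_m$ has $t\le\gamma/u_1$. Conversely, $(s,\gamma s)\in D_m$ whenever $u_1\le1/s\le\gamma+b$. Hence $\theta_{0,1}=\gamma/u_1$.

Suppose that $\theta_{m-2,m-1}=\gamma/u_{m-1}$ with $u_{m-1}\ge u_1$. By (24),
$$\theta_{m-1,m}\le\gamma\max_{s\ge1/(\gamma+b)}\min\{s,\ (1-\epsilon s)/u_{m-1}\}.$$
The maximum occurs at $1/s=\min\{u_{m-1}+\epsilon,\gamma+b\}$. There $(s,\gamma s)\in D_m$, so equality holds. Thus $\theta_{m-1,m}=\gamma/u_m$, where
$$u_m=\begin{cases}u_{m-1}+\epsilon,&\text{if }u_{m-1}+\epsilon\le\gamma+b,\\u_{m-1}/\rho,&\text{otherwise.}\end{cases}$$
The first case applies exactly for $m\le K+1$, and $u_{K+1}=(\gamma+b)/c$.

For $N\ge2$, (10) gives $\Delta_N=\gamma\min\{1,\rho(\gamma+b)/u_{N-1}\}$. Hence $\Delta_N=\gamma$ for $N\le K+1$, and $\Delta_N=\gamma c\rho^{N-K-1}$ for $N\ge K+2$. Since $c\rho<1\le c$, this is the stated formula. Solving $\Delta_N<\epsilon$ for $N$ gives (13). ∎

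#### 3) Proof of Theorem 4

On $D_m$ we have $t=1-bs$. Both objectives in (8) are therefore non-increasing in $s$, and by (24) they are maximal at $q_m$. This gives $\theta_{0,m}=\tau_m$ and
$$\theta_{j,m}=\min\Big\{\tau_m,\ \theta_{j-1,m-1}\frac{g_m+b-\epsilon}{g_m+b}\Big\}.$$
For $1\le j<m$, the second term is the minimum, because $\theta_{j-1,m-1}\le\tau_{m-1}\le\tau_m$. For the same reason, the second term is the minimum in (10). Induction yields (14). ∎

#### 4) Proof of Theorem 5

**Part I.** The LP (5) is feasible. Take a feasible point with objective value $\delta$, and put
$$y_k=\delta+\tilde\sigma_k+\sum_{j=k}^{N-1}\tilde\ell_j,\qquad k\in\mathbb I_{[1,N]}.$$
With $m=N-k+1$, the last constraint of (5) reads $y_k\le(\gamma_m+1)\tilde\sigma_k$. Using also the dissipation constraints and $\sum_{j=0}^{N-1}\tilde\ell_j\le\gamma_N$, we obtain
$$y_1\le\delta+\gamma_N+\eta,\qquad y_{k+1}\le y_k-\epsilon\tilde\sigma_k\le\frac{\gamma_m+\eta}{\gamma_m+1}y_k,\qquad\delta=y_N-\tilde\sigma_N\le\frac{\gamma_1}{\gamma_1+1}y_N.$$
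Chaining these inequalities gives $\delta\le\frac{\hat\Delta_N}{\gamma_N+1}(\delta+\gamma_N+\eta)$, where $\hat\Delta_N<\gamma_N+1$. Equivalently,
$$\delta\le\hat\lambda\hat\Delta_N=\epsilon(1-\hat\alpha_N),\qquad\hat\lambda:=\frac{\gamma_N+\eta}{\gamma_N+1-\hat\Delta_N}.$$
In particular, the LP is bounded and attains its maximum.

Equality holds if and only if all the constraints used above are active. This determines a single point:
$$\tilde\sigma_1=\hat\lambda,\qquad\tilde\sigma_{k+1}=\frac{\gamma_m+\eta}{\gamma_{m-1}+1}\tilde\sigma_k,\qquad\tilde\ell_k=\tilde\sigma_{k+1}-\eta\tilde\sigma_k.$$
At this point, all $\tilde\sigma_k$ are positive and $\tilde\ell_0=\hat\lambda-\eta>0$. For $k\in\mathbb I_{[1,N-1]}$, we have $\delta=\gamma_1\tilde\sigma_N=\hat\Delta_m\tilde\sigma_k$ and
$$\tilde\ell_k=\frac{\gamma_m-\eta\gamma_{m-1}}{\gamma_{m-1}+1}\tilde\sigma_k,\qquad\sum_{j=k}^{N-1}\tilde\ell_j=(\gamma_m-\hat\Delta_m)\tilde\sigma_k.$$
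The constraints not yet used are $\tilde\ell_k\ge0$ and $\sum_{j\ge k}\tilde\ell_j\le\gamma_{m-1}\tilde\sigma_k$ for these $k$. They are exactly (15).

**Part II.** The case of a fixed feedback reduces to the first case by viewing the closed loop as a system with a single input value. So let the $\gamma_k$ be the smallest constants of some system. They are non-decreasing, which gives the left inequality in (15).

The derivation of (26) used only Assumptions 2 and 3. Hence $\gamma_k\le g_k\le\gamma_k$, and $\Delta_m=\hat\Delta_m$ by (14). Now (26) gives $V_m\le(\gamma_{m-1}+\hat\Delta_m)\sigma$, which is the right inequality in (15). The remaining statements follow by comparing (6) and (12). ∎

### C. Proofs – Section IV

#### 1) Proof of Theorem 6

The following properties hold by induction on $m$, since projections of polyhedral cones are polyhedral:

- $S_m$ is a polyhedral cone, and the maxima in (18) are attained.
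- $\Theta_{j,m}$ is concave, piecewise linear, positively homogeneous and non-decreasing.
- $0\le\Theta_{j,m}(t,y)\le\min\{t,y\}$ and $\Theta_{m,m}=0$.

In particular, $t\le\gamma_ms$ on $S_m$ for $m\ge1$, and the origin is the only point of $S_m$ with $s=0$. For $m\ge1$, raising $w$ to $bs$ and $p$ to $\overline cs$ preserves membership in $S_m$. Hence $(1,b,\overline c,g)\in S_N$.

**Part I: Upper bounds.** We claim that, for all $m\ge0$ and $k\in\mathbb I_{\ge0}\cup\{\infty\}$,
$$(\sigma,W,V_{\rm f},V_m)(x)\in S_m,\qquad V_m-V_k\le\Theta_{\min\{k,m+1\},m}(V_m,Y_m).$$
For $m=0$, this follows from (22) and the assumptions. Given the claim for $m-1$, Lemma 1 yields
$$V_m-V_k\le\Theta_{j-1,m-1}(V_m,Y_m-\epsilon\sigma),\qquad k\ge1,\quad j=\min\{k,m+1\}. \tag{29}$$
Inserting $V_k\le\gamma_k\sigma$ and $V_1\le(1+\epsilon_{\rm f})V_{\rm f}$ gives (17). So the point belongs to $S_m(V_m,Y_m)$, and (18) and (29) complete the induction.

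It follows that $V_N\le g\sigma$ and $V_N-V_{N-1}\le\Delta\sigma$. For $N\ge2$, the latter follows from (29), and for $N=1$ from Assumption 5.

Let $\Delta<\epsilon$. Lemma 2 gives (11) and $(1-\Delta/\epsilon)(\mathcal J^\mu_\infty+W)\le Y_N-\Delta\sigma$. Inequality (29) with $k=\infty$ gives
$$Y_\infty\ge Y_N-\Theta_{N,N-1}(V_N,Y_N-\epsilon\sigma).$$
Dividing by $\sigma(x_0)$ proves (4) with the constant (20). If $\sigma(x_0)=0$, then the left side of (4) is zero.

**Part II: Construction.** To a point of $S_0$ with $s>0$, we assign one node with labels $(s,w,p)$ and an exit of cost $\max\{0,\epsilon s-w\}$. It is admissible by (16). For $m\ge1$, we prove the following claim by induction.

*For each $(s,w,p,t)\in S_m$ with $s>0$, there is an admissible graph with a root $i$, labelled $(s,w,p)$, such that $i$ has an exit, all edges of $i$ satisfy $Q_m=t$, and*
$$V_k(i)\le t-\Theta_{j-1,m-1}(t,y^+),\qquad k\in\mathbb I_{\ge1}\cup\{\infty\},\quad j=\min\{k,m+1\}. \tag{30}$$

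Give $i$ an exit of cost $t$. It satisfies the dissipation inequality because $y^+\ge0$. It also gives (30) whenever $\delta:=\Theta_{j-1,m-1}(t,y^+)$ is zero.

For each $j$ with $\delta>0$, take a maximizer $(s',w',p',t')\in S_{m-1}(t,y^+)$ in (18). It is non-zero, so $s'>0$. Let $i'$ be the root of a separate graph for this point. Then $V_{m-1}(i')=t'$, and
$$V_{k-1}(i')\le t'-\delta\qquad\text{whenever }\min\{k,m+1\}=j.$$
For $j=1$, this holds because $V_0(i')=p'$. For $j=2$ and $m=1$, it follows from the exit cost of $i'$. In all other cases, it is the induction hypothesis.

Add an edge from $i$ to $i'$ with gain $1$ and cost $t-t'\ge0$. Its dissipation inequality is $t'+w'\le y^+$, which holds. This edge has $Q_m=t$ and yields (30). Admissibility of $i$ now follows from (17).

**Part III: Instability.** Let $\Delta>0$. Apply Part II to $(1,b,p,g)\in S_N$, where $p=\overline c$ for $N\ge2$, and $p=g-\Delta$ for $N=1$. In the latter case, $p=\max\{\underline c,g/(1+\epsilon_{\rm f})\}$. The point then lies in $S_1$ because $\epsilon-b\le g\le(1+\epsilon_{\rm f})\overline c$.

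In both cases, the root $i_1$ satisfies $V_{N-1}(i_1)\le g-\Delta$. Add the loop from Lemma 3. For $\Delta\ge\epsilon$, this proves the last statement of the theorem.

**Part IV: Attainment of (20).** Let $\Delta<\epsilon$, and put $\tau=g/(g+b)$ and $y=t+w$. On $S_N\setminus\{0\}$, consider the scale-invariant form of the ratio in (20),
$$R=\frac{y-\Theta_{N,N-1}(t,y-\epsilon s)}{y-\Delta s}.$$
It is continuous and positive on the compact slice $s=1$, so it has a minimizer.

Suppose that a point satisfies $t\le\tau y$. Replace it by $\frac y{g+b}(1,b,\overline c,g)$. This keeps $y$ fixed, does not decrease $t$, and does not increase $s$. So $R$ does not increase. Hence there is a minimizer $(s,w,p,t)$ with $t\ge\tau y$.

Let $i_0$ be the root that Part II provides for this minimizer. By (30),
$$Y_\infty(i_0)\le y-\Theta_{N,N-1}(t,y^+).$$

If $\Delta=0$, let the MPC law take the exit at $i_0$. Then $\mathcal J^\mu_\infty+W=y$.

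If $\Delta>0$, add a disjoint copy of the graph of Part III, including its loop. Connect $i_0$ to $i_1$ by an edge with gain $r=y^+/(g+b-\Delta)$ and cost $t-r(g-\Delta)$. This cost is non-negative, since $r(g-\Delta)\le\tau y\le t$. The dissipation inequality holds with equality. The new edge has $Q_N\le t$, so it is optimal. Following it and then the loop gives, by Lemma 3,
$$\mathcal J^\mu_\infty+W=\epsilon s+\frac{\epsilon\,y^+}{\epsilon-\Delta}=\frac{y-\Delta s}{1-\Delta/\epsilon}.$$

In both cases, $\alpha^*_{N,\rm f}(\mathcal J^\mu_\infty+W)\ge Y_\infty$ at $i_0$. By Part I, equality holds. ∎

#### 2) Proof of Theorem 7

For every $m\ge1$, the point $q=(1,b,\overline c,\gamma)/(\gamma+b)$ lies in $S_m$, and $t\le\gamma s$ holds on $S_m$. Thus $g=\gamma$.

Every point of $S_m(t,y)$ satisfies $t'\le\tau y$ and $t'+w-\epsilon s\le\rho y$, and $yq$ attains both bounds. Therefore
$$\Theta_{j,m}(t,y)=\Theta_{j-1,m-1}(\tau y,\rho y)\qquad\text{for }t\ge\tau y,\quad j,m\ge1. \tag{31}$$
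Since $\tau y\ge\tau\rho y$, this identity can be iterated.

On $S_1$ we have $t'\le(1+\epsilon_{\rm f})p$. Hence
$$\Theta_{0,1}(t,y)=\frac{\epsilon_{\rm f}}{1+\epsilon_{\rm f}}\tau y\qquad\text{for }t\ge\tau y,$$
attained at $yq$ with $p$ lowered to $\gamma s/(1+\epsilon_{\rm f})$. With (31) and (19), this gives the formula for $\Delta$. For $N=1$, the formula follows directly from (19).

Next, we show that $\Theta_{1,0}(\tau y,\rho y)=\min\{\tau,\rho\vartheta\}\,y$. The objective in (18) is at most $p\le\tau y$, and at most $\vartheta(p+bs)\le\vartheta\rho y$. If $\vartheta=0$, the origin attains the bound. Otherwise, take $p=\overline cs$ with the largest feasible $s$. For $b>\epsilon$, the objective is then $p=\min\{\tau,\rho\vartheta\}y$. For $b\le\epsilon$, we have $\rho\le\tau$, and the objective is $\rho\vartheta y$.

By (31), $\Theta_{N,N-1}(\tau y,\rho y)=\rho^{N-1}\min\{\tau,\rho\vartheta\}\,y$. All points of $S_N$ satisfy $t\le\tau(t+w)$. By Part IV above, $R$ is therefore minimal at $q$. Evaluating (20) there gives (21). ∎

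### D. Auxiliary lemmas

The following lemmas apply with and without a terminal cost.

**Lemma 1.** *Let $m\ge1$ and $k\in\mathbb I_{\ge1}\cup\{\infty\}$. Let $\Theta:\mathbb R^2_{\ge0}\to\mathbb R_{\ge0}$ be non-decreasing and positively homogeneous. If $V_{m-1}-V_{k-1}\le\Theta(V_{m-1},Y_{m-1})$ on $X$, then $V_m-V_k\le\Theta(V_m,Y_m-\epsilon\sigma)$ on $X$.*

*Proof.* Fix $x$. We may assume $V_m(x)>V_k(x)$. Let $0<\delta<V_m(x)-V_k(x)$. By the dynamic programming principle, there is an input $u$ with successor $x^+$ such that
$$\ell(x,u)+V_{k-1}(x^+)\le V_m(x)-\delta.$$
Since $V_m(x)\le\ell(x,u)+V_{m-1}(x^+)$, we have $\delta^+:=V_{m-1}(x^+)-V_{k-1}(x^+)\ge\delta$. With $\kappa=\delta/\delta^+\le1$, we get
$$\kappa V_{m-1}(x^+)\le V_{k-1}(x^+)+\delta\le V_m(x)-\ell(x,u),\qquad\kappa W(x^+)\le W(x)-\epsilon\sigma(x)+\ell(x,u).$$
Therefore
$$\delta=\kappa\delta^+\le\Theta\big(\kappa V_{m-1}(x^+),\kappa Y_{m-1}(x^+)\big)\le\Theta\big(V_m(x),Y_m(x)-\epsilon\sigma(x)\big).$$
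Letting $\delta$ increase to $V_m(x)-V_k(x)$ proves the claim. ∎

**Lemma 2.** *Suppose that $V_N\le g\sigma$ and $V_N-V_{N-1}\le\Delta\sigma$, where $0\le\Delta<\epsilon\le g+b$. Then $Z=Y_N-\Delta\sigma$ satisfies (11), the set $\mathcal A$ is asymptotically stable, and $(1-\Delta/\epsilon)(\mathcal J^\mu_\infty+W)\le Z$.*

*Proof.* The bounds on $Z$ follow from (22) and (3). Put $x^+=f(x,\mu(x))$ and
$$d(x)=\ell(x,\mu(x))+W(x)-W(x^+)\ge\epsilon\sigma(x).$$
From $Z\le Y_{N-1}$ and (2), we obtain
$$Z(x^+)\le Y_N(x)-d(x)=Z(x)+\Delta\sigma(x)-d(x)\le Z(x)-(1-\Delta/\epsilon)\,d(x).$$
Thus $Z(x^+)\le Z(x)-(\epsilon-\Delta)\sigma(x)\le\lambda Z(x)$. With Assumption 1, this gives asymptotic stability. In particular, $W(x_\mu(k))\to0$, so $\sum_kd(x_\mu(k))=\mathcal J^\mu_\infty(x_0)+W(x_0)$. Summing the displayed inequality along the closed loop proves the last claim. ∎

**Lemma 3.** *Let $0\le\Delta\le g$ and $g+b\ge\epsilon$. Suppose that an admissible graph has a root with $s=1$, $w=b$ and $V_{N-1}\le g-\Delta$, all of whose edges satisfy $Q_N=g$. Let $\lambda$ be as in (11) if $\Delta<\epsilon$, and let $\lambda=1$ otherwise. Add a loop at the root with gain $\lambda$ and cost $\epsilon-(1-\lambda)b$.*

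*The new graph is admissible, and the loop minimizes $Q_N$. It is the only minimizer if $\Delta>\epsilon$. If $\Delta<\epsilon$, repeating the loop gives $\mathcal J^\mu_\infty+b=\epsilon(g+b-\Delta)/(\epsilon-\Delta)$.*

*Proof.* The loop satisfies the dissipation inequality with equality.

If $\Delta\ge\epsilon$, its cost is $\epsilon$, and it has $Q_N\le\epsilon+g-\Delta\le g$. The last inequality is strict for $\Delta>\epsilon$.

If $\Delta<\epsilon$, the definition of $\lambda$ shows that its cost equals $g-\lambda(g-\Delta)\ge0$. Hence it again has $Q_N\le g$.

By Appendix A, the graph remains admissible and the old edges keep $Q_N=g$. Finally, for $\Delta<\epsilon$,
$$\mathcal J^\mu_\infty=\sum_{k\ge0}\lambda^k\big(\epsilon-(1-\lambda)b\big)=\frac\epsilon{1-\lambda}-b,\qquad1-\lambda=\frac{\epsilon-\Delta}{g+b-\Delta}.\qquad∎$$
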